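\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\HH{\mathcal H}
\def\CC{\mathcal C}
\def\one{\mathbf 1}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\area{\operatorname{area}}
\def\dens{\operatorname{dens}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Hausdorff measure of Julia sets]{On the Hausdorff measure of the Julia set and the growth of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F10 (primary), 30D05, 30D15 (secondary)}

\begin{document}
\begin{abstract}
Bergweiler and Karpi\'nska proved that the escaping points in the Julia set of a regularly growing entire function form a set of dimension~$2$. Under the same hypothesis we show that this set has infinite measure for the gauge $t^2K^{\log^*(1/t)}$ when $K$ exceeds an explicit constant, and that this constant is best possible. For the fast escaping set we obtain gauges of this kind without any regularity hypothesis, at every rate of growth.
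\end{abstract}
\maketitle

\section{Introduction and results}
Let $f$ be a transcendental entire function with maximum modulus $M(r,f)$. We write $J(f)$ for its Julia set and $I(f)=\{z:f^n(z)\to\infty\}$ for its escaping set. The fast escaping set $A(f)\subset I(f)$ consists of the points $z$ such that $|f^{n+l}(z)|\geq M^n(R,f)$ for some $l$ and all $n$; see \cite{BH,RS}. Here $R$ is a fixed large number and $M^n$ is the $n$-th iterate of $r\mapsto M(r,f)$.

Extending work of McMullen \cite{McM}, Bara\'nski \cite{Bar} and Schubert \cite{Sch} showed that $J(f)$ has Hausdorff dimension $2$ for every $f$ of finite order in the Eremenko--Lyubich class~$\mathcal B$. For $f\in\mathcal B$ with $\log\log M(r,f)\leq(\log r)^{q+o(1)}$, where $q\geq1$, the dimension is at least $1+1/q$ by \cite{BKS}, and examples of Stallard \cite{Sta} attain this bound.

Outside $\mathcal B$, Bergweiler and Karpi\'nska \cite{BK} proved that $\dim(I(f)\cap J(f))=2$ if there are $\gamma>1$ and $0<\lambda\leq\rho$ such that
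\begin{equation}\label{reg}
\gamma^\lambda\log M(r,f)\leq\log M(\gamma r,f)\leq\gamma^\rho\log M(r,f)
\quad\text{for large } r.
\end{equation}
(Their constants are $A=\gamma^\lambda$, $B=\gamma^\rho$ and $C=\gamma$.) Dimension $2$ was later obtained by Sixsmith \cite{Six} for certain functions of genus zero, and by Cui \cite{Cui} for functions of finite order which are bounded on a curve tending to~$\infty$. It cannot be upgraded to positive area: Bergweiler and Cui \cite{BC} found functions of arbitrarily small order which satisfy \eqref{reg} and have $\area J(f)=0$.

It is therefore natural to ask for which gauge functions $h$ the Hausdorff measure $\HH^h$ of these sets is positive. Let $\log^*y$ be the least $n\geq0$ with $y\leq\exp^n(1)$, and put
\[
h_K(t)=t^2K^{\log^*(1/t)}.
\]
Up to bounded factors, these are the gauges used by Peter \cite{Pe1,Pe2}. He located the critical value of $K$ for the exponential family. For $f\in\mathcal B$ of order $\rho$ he showed that $\HH^{h_K}(I(f))=\infty$ if $K>C\rho$, with a constant $C$, and that the linear dependence on $\rho$ cannot be improved.

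Our main result gives the exact threshold under the hypothesis of \cite{BK}. Put
\[
\kappa(\rho)=\frac{2}{2-\rho}\quad\text{for }0<\rho\leq1,
\qquad
\kappa(\rho)=2\rho\quad\text{for }\rho\geq1.
\]

\begin{theorem}\label{t1}
If $f$ satisfies \eqref{reg} and $K>\kappa(\rho)$, then $\HH^{h_K}(A(f)\cap J(f))=\infty$.
\end{theorem}

\begin{theorem}\label{t2}
If $\rho>0$ and $1\leq K<\kappa(\rho)$, then some entire function $f$ satisfying \eqref{reg} has $\HH^{h_K}(I(f)\cup J(f))=0$.
\end{theorem}

If $\log M(r,f)$ is comparable to $r^\rho$, then \eqref{reg} holds with every upper exponent larger than $\rho$. Hence the conclusion of Theorem~\ref{t1} holds with $\rho$ equal to the order.

At the price of an absolute constant, the regularity hypothesis can be removed altogether, and the order need not be finite. Let $\chi$ be an increasing homeomorphism of $[1,\infty)$ with
\begin{equation}\label{chi}
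\chi(x)\leq x\quad\text{and}\quad\chi(xy)\leq\chi(x)\chi(y).
\end{equation}
Put $E=\exp\circ\chi^{-1}$, let $N(y)$ be the least $n\geq0$ with $y\leq E^n(1)$, and let
\[
\rho_\chi(f)=\limsup_{r\to\infty}\frac{\chi(\log\log M(r,f))}{\log r}.
\]
We always have $N\leq\log^*$. If $\chi(x)=x$, then $N=\log^*$ and $\rho_\chi(f)$ is the order $\rho(f)$.

\begin{theorem}\label{t3}
There is an absolute constant $C_0$ with the following property. Let $f$ be a transcendental entire function with $\rho_\chi(f)<\infty$, let $K\geq C_0(1+\rho_\chi(f))$ and put
\[
h(t)=\frac{t}{\chi(1/t)}K^{N(1/t)}.
\]
Then $\HH^h(A(f))=\infty$. If $f$ has no multiply connected Fatou component, then $\HH^h(A(f)\cap J(f))=\infty$.
\end{theorem}

Thus Peter's estimate $\HH^{h_K}(I(f))=\infty$ holds for \emph{every} transcendental entire function of finite order, with $K=C_0(1+\rho(f))$. If $\log\log M(r,f)=O((\log r)^q)$ with $q\geq1$, then $\chi(x)=x^{1/q}$ gives the gauge $t^{1+1/q}K^{\log^*(1/t)}$, whose exponent is optimal by \cite{Sta}. Any $f$ is covered by a suitable $\chi$, since $\log\chi(e^t)$ may be taken concave and of arbitrarily slow growth. The restriction on Fatou components cannot be dropped, as Bishop \cite{Bis} has constructed functions of order zero with $\dim J(f)=1$. We do not determine the best value of $C_0$, nor do we treat the endpoint $K=\kappa(\rho)$ in Theorem~\ref{t1}.

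As in \cite{BK}, the dynamical result rests on an estimate of the logarithmic derivative.

\begin{theorem}\label{t4}
Let $f$ satisfy \eqref{reg} and let $0<\theta<1/\kappa(\rho)$. Then there are $L,\delta>0$ such that, for large $R$, the set where
\[
\log|f(z)|\geq\delta\log M(R,f)\quad\text{and}\quad
\left|\frac{zf'(z)}{f(z)}\right|\geq\delta\log M(R,f)
\]
has density at least $\theta$ in $\{R<|z|<e^LR\}$ with respect to logarithmic area.
\end{theorem}

The method of Miles and Rossi \cite{MR} used in \cite{BK} gives a small positive density. We reach the exact constant by testing the Riesz measure of a limit function against the exponential of a Cauchy transform. The use of the Cauchy transform of area as a competitor in such problems goes back to Ahlfors and Beurling \cite{AB}. The nested sets below follow McMullen \cite{McM} and \cite{BK}. The idea of steering orbits to radii where the growth is locally regular also appears in \cite{Cui}.

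\section{Logarithmic coordinates and the regularity condition}
\subsection{Notation}
We write $D(a,r)$ for open disks, $\D=D(0,1)$ and $\dens(X,Y)=\area(X\cap Y)/\area Y$. The letter $C$ denotes constants which may change from line to line. Let $Z=\C/2\pi i\Z$ and $Z(\alpha,\beta)=\{w\in Z:\alpha<\re w<\beta\}$. Functions on $Z$ are identified with periodic functions on~$\C$. We put
\[
F(w)=\log f(e^w),\qquad B_g(x)=\log M(e^x,g),\qquad B=B_f .
\]
Derivatives of convex functions are right derivatives. Since $B$ is convex and $B(x)/x\to\infty$, the quotient $B(x)/x$ is increasing and $B'(x)\geq4$ for large~$x$. Condition \eqref{reg} gives
\begin{equation}\label{reg2}
\gamma^{-\lambda}e^{\lambda t}\leq\frac{B(x+t)}{B(x)}\leq\gamma^\rho e^{\rho t}
\quad\text{for $t\geq0$ and large $x$}.
\end{equation}
It also excludes multiply connected Fatou components, by a result of Zheng \cite[Corollary~5]{Zh}; see \cite[Lemma~4.5]{BK}.

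\subsection{Three elementary facts}
\begin{lemma}\label{basic}
\textup{(a)} If $y$ is large and $\log|f^n(z)|\geq B^n(y)$ for infinitely many $n$, then $z\in A(f)$.

\textup{(b)} If $f$ has no multiply connected Fatou component, then every large circle around $0$ meets $J(f)$.

\textup{(c)} Let $X\subset\{\re w>1\}$ be a compact set on which $\exp$ is injective. If a probability measure $\mu$ on $X$ satisfies $\mu(D(w,t))=o(h(t))$ as $t\to0$ for $\mu$-almost all $w$, then $\HH^h(\exp X)=\infty$.
\end{lemma}
\begin{proof}
If the inequality in (a) fails for one $n$, then it fails for all larger~$n$. A simply connected Fatou component containing a circle contains the disk inside it, which gives~(b).

For (c), let $\varepsilon>0$. There are $t_0>0$ and $X'\subset X$ with $\mu(X')\geq\frac12$ such that $\mu(D(w,t))\leq\varepsilon h(t)$ for $w\in X'$ and $t<t_0$. As $\exp$ increases small distances on $X$, every sufficiently fine cover $(U_i)$ of $\exp X'$ has $\sum h(\diam U_i)\geq1/(2\varepsilon)$.
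\end{proof}

\section{Proof of Theorem~\ref{t4}}
\subsection{Upper bounds for the logarithmic derivative}
The first lemma supplies the inverse branches used in Sections \ref{s4} and~\ref{s6}.

\begin{lemma}\label{upper}
Let $\ell\geq1$ and let $G$ be holomorphic in $D(0,4)$, with $|G(0)|=1$ and $\log|G|\leq8\ell$.

\textup{(a)} We have $\|\log|G|\|_{L^1(\D)}+\|G'/G\|_{L^{3/2}(\D)}\leq C\ell$ with an absolute constant $C$.

\textup{(b)} For $\eta>0$ there is $C_\eta\geq1$ such that, if $\ell\geq C_\eta$, all $z\in\D$ outside a set of area at most $\eta$ have the following two properties. First,
\[
\bigl|\log|G(z)|\bigr|+|G'(z)/G(z)|\leq C_\eta\ell.
\]
Second, if $\delta,R>0$, $|G'(z)/G(z)|\geq\delta\ell$, $\ell\geq\ell_0(\eta,\delta,R)$ and $e^\zeta=G(z)$, then there is a univalent map $\varphi$ on $D(\zeta,R)$ with
\[
\varphi(\zeta)=z,\qquad G\circ\varphi=\exp,\qquad
\left|\varphi'\cdot\frac{G'(z)}{G(z)}-1\right|\leq\ell^{-1/4}.
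\]
\end{lemma}
\begin{proof}
By Jensen's formula, $G$ has $O(\ell)$ zeros $a_j$ in $D(0,3)$, and the mean of $|\log|G||$ over each circle $|z|=r\leq3$ is at most $16\ell$. The Poisson--Jensen formula gives
\[
\frac{G'(z)}{G(z)}=\sum_j\frac1{z-a_j}+P(z),\quad\text{with } |P|+|P'|=O(\ell)\text{ in }D(0,2).
\]
The function $\Sigma(z)=\sum_j|z-a_j|^{-1}$ has norm $O(\ell)$ in $L^{3/2}(\D)$. This proves (a).

The disks $D(a_j,2\ell^{-2/3})$ have total area $O(\ell^{-1/3})$. Remove them, together with the set where $\Sigma+|\log|G||$ exceeds a large multiple of~$\ell$. The remaining points $z$ have the first property. In $D(z,\ell^{-2/3})$ there are no zeros, and
\[
|(G'/G)'|\leq O(\ell)+4\sum_j|z-a_j|^{-2}\leq O(\ell)+2\ell^{2/3}\Sigma(z)=O(\ell^{5/3}).
\]
If $|G'(z)/G(z)|\geq\delta\ell$, then the derivative of $\log G$ on $D(z,2R/(\delta\ell))$ is therefore $(1+O(\ell^{-1/3}))G'(z)/G(z)$. Thus $\log G$ is univalent there and its image contains $D(\zeta,R)$.
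\end{proof}

\subsection{A lower bound for the gradient of a subharmonic function}
For a bounded function $g$ of compact support on $Z$, put
\[
\CC g(w)=\int_Zk(w-\zeta)g(\zeta)\,dA(\zeta),\qquad k(w)=\frac1{\pi(1-e^{-w})}.
\]

\begin{lemma}\label{cauchy}
Suppose that $|g|\leq1$ and that $g$ vanishes outside $Z(\alpha,\beta)$.

\textup{(a)} The function $\CC g$ is continuous and belongs to $W^{1,3}_{\rm loc}$. We have $\bar\partial\CC g=g$ and $\|\partial\CC g\|_2=\|g\|_2$. The functions $\partial\CC g$ and $g$ have the same integral over $Z(\alpha,\beta)$, and they coincide if $g$ depends only on $\re w$.

\textup{(b)} For all $w$,
\[
\Bigl|\CC g(w)-\frac1\pi\int_{\re\zeta<\re w}g\,dA\Bigr|\leq Ce^{-\dist(\re w,[\alpha,\beta])}.
\]

\textup{(c)} If $0\leq g\leq1$, then $|\im\CC g|\leq\pi/2$.
\end{lemma}
\begin{proof}
The function $k-\pi^{-1}\one_{\{\re w>0\}}$ is integrable on $Z$ and is $O(e^{-|\re w|})$ at both ends. This gives (b).

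Near $0$, the kernel differs from $1/(\pi w)$ by a holomorphic function. So the regularity in (a) and the equation $\bar\partial\CC g=g$ follow from the corresponding facts for the planar Cauchy transform. The equality of norms follows by integration by parts, since $\nabla\CC g$ decays exponentially. The rest of (a) holds because $\partial-\bar\partial=-i\partial_y$.

Finally,
\[
\im k(x+iy)=-\frac{\sin y}{2\pi(\cosh x-\cos y)},\qquad
\int_\R\frac{\sin y\,dx}{\cosh x-\cos y}=2(\pi-y)\quad(0<y<\pi).
\]
Hence the positive and the negative part of $\im k$ both have integral $\pi/2$, which gives (c).
\end{proof}

\begin{lemma}\label{sub}
Let $u\geq0$ be subharmonic on $Z$ and put $u^*(x)=\max_{\re w=x}u(w)$. Suppose that $u^*(0)=1$ and that \eqref{reg2} holds for all real $x$, with $u^*$ in place of~$B$. Let $S=\{\nabla u\neq0\}$. Then
\[
\dens(S,Z(0,L))\geq\frac1{\kappa(\rho)}-\frac CL\quad\text{for }L\geq C,
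\]
where $C$ depends only on $\gamma,\lambda,\rho$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $\gamma,\lambda,\rho$. Put
\[
S_L=S\cap Z(0,L),\qquad\Omega=Z(0,L)\setminus S,\qquad\theta=\dens(S,Z(0,L)),
\]
and let $m=\max\{1,\rho\}$. If $m=1$, put $s=0$. If $m>1$, we may assume that $\theta\leq\frac12$, and we put $s=(m-1)/(2-2\theta)\leq m$.

\emph{Step 1: a change of variable.} Define $H:Z\to Z$ by
\[
H(w)=w+s\,\CC\one_\Omega(w).
\]
This map need not be injective. We have $\bar\partial H=0$ almost everywhere on~$S$. By Lemma~\ref{cauchy}(b) there is a constant $c$ with
\begin{equation}\label{ends}
\begin{aligned}
|H(w)-w|&\leq c&&\text{for }\re w\leq0,\\
|H(w)-w-(m-1)L|&\leq c&&\text{for }\re w\geq L.
\end{aligned}
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $Z(0,L)$. We claim that
\begin{equation}\label{areaH}
\langle|\partial H|^2\one_S\rangle\leq\theta m^2 .
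\end{equation}
This is clear if $s=0$ or $\theta=0$. Otherwise write $\partial H=a+s\omega$ on $Z(0,L)$, where
\[
a=1+s(1-\theta),\qquad\omega=\partial\CC\bigl(\one_\Omega-(1-\theta)\one_{Z(0,L)}\bigr).
\]
Lemma~\ref{cauchy}(a) gives $\langle\omega\rangle=0$ and $\langle|\omega|^2\rangle\leq\theta(1-\theta)$. Define $\tau$ by $\theta\tau=|\langle\omega\one_S\rangle|=|\langle\omega\one_\Omega\rangle|$. The Cauchy--Schwarz inequality on $S_L$ and on $\Omega$ yields
\[
\theta\tau^2\leq\langle|\omega|^2\one_S\rangle\leq\theta(1-\theta)-\frac{\theta^2\tau^2}{1-\theta}.
\]
Hence $\tau\leq1-\theta$ and
\[
\langle|\partial H|^2\one_S\rangle\leq\theta\Bigl(a^2+2as\tau+s^2(1-\theta)-\frac{s^2\theta\tau^2}{1-\theta}\Bigr).
\]
Since $a\geq s\theta$, the right side increases with $\tau\in[0,1-\theta]$. At $\tau=1-\theta$ it equals $\theta(a+s(1-\theta))^2=\theta m^2$. This proves \eqref{areaH}.

\emph{Step 2: a test function.} Let $S'\subset S_L$ be compact. The area formula holds for continuous maps of class $W^{1,3}_{\rm loc}$, so \eqref{areaH} gives $\area H(S')\leq2\pi L\theta m^2$. We can thus choose a smooth function $0\leq g\leq1$, supported in $Z(c,mL-c)\setminus H(S')$, such that
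\[
2L(m-\theta m^2)-C\leq\frac1\pi\int g\,dA\leq2mL.
\]
Put $\phi=\exp(-(\CC g)\circ H)$. By Lemma~\ref{cauchy} and \eqref{ends}, we have $\re\phi\geq0$ and $|\phi|\leq C$ on~$Z$. Moreover, for some constant $T>0$,
\[
\re\phi\geq\tfrac12\ \text{ if }\re w\leq-T,\qquad
|\phi|\leq Ce^{-2L(m-\theta m^2)}\ \text{ if }\re w\geq L.
\]
Almost everywhere on $S$ we have $\bar\partial\phi=-\phi\cdot(g\circ H)\,\overline{\partial H}$. This vanishes on $S'$ and, by \eqref{ends}, outside $Z(0,L)$.

\emph{Step 3: the Riesz measure.} Let $\nu=\Delta u$. Recall that $u\in W^{1,3/2}_{\rm loc}$, and that the Riesz decomposition gives $\int_{Z(x,x+1)}|\nabla u|\,dA\leq Cu^*(x+2)$. Let $n>T$ and let $\xi$ be the piecewise linear function of $\re w$ which is $1$ on $[-n,L]$ and $0$ outside $(-n-1,L+1)$. Mollification shows that
\[
\int\xi\phi\,d\nu=-4\int\bar\partial(\xi\phi)\,\partial u\,dA .
\]
Taking real parts, we find that
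\[
\nu(\{-n\leq\re w\leq-T\})\leq Cu^*(1-n)+Ce^{\rho L-2L(m-\theta m^2)}
+C\int_{S_L\setminus S'}|\partial H||\nabla u|\,dA .
\]
The last integrand is integrable on $Z(0,L)$. We let $\area(S_L\setminus S')\to0$ and $n\to\infty$, and obtain
\begin{equation}\label{mass}
\nu(\{\re w\leq-T\})\leq Ce^{\rho L-2L(m-\theta m^2)}.
\end{equation}

The mean $\bar u(x)$ of $u$ over $\re w=x$ is convex and tends to $0$ as $x\to-\infty$. So the left side of \eqref{mass} equals $2\pi\bar u'(-T)$. The Poisson integral gives $\bar u(x)\leq u^*(x)\leq3\bar u(x+1)$. Together with the growth hypothesis this shows that $\bar u(-T)\geq1/C$, and that $\bar u(-T')\leq\frac12\bar u(-T)$ for a constant $T'>T$. Hence $\bar u'(-T)\geq1/C$, and \eqref{mass} yields
\[
\theta\geq\frac{2m-\rho}{2m^2}-\frac CL=\frac1{\kappa(\rho)}-\frac CL.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Fix $L$ so large that the bound in Lemma~\ref{sub} exceeds the given~$\theta$. If no $\delta$ works, then the conclusion fails along sequences $\delta_n\to0$ and $R_n=e^{x_n}\to\infty$. Consider the subharmonic functions
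\[
v_n(w)=\frac{\log|f(e^{w+x_n})|}{B(x_n)} .
\]
They are locally uniformly bounded above by \eqref{reg2}, and have maximum $1$ on $\re w=0$. We use the standard compactness properties of subharmonic functions \cite[Section~3.2]{Ho}. Along a subsequence, $v_n\to v$ and $\nabla v_n\to\nabla v$ in $L^1_{\rm loc}$ and almost everywhere, with $v$ subharmonic. By Hartogs' lemma and convexity, the maxima on the circles $\re w=x$ converge to those of~$v$.

Thus Lemma~\ref{sub} applies to $u=\max\{v,0\}$. At almost every point of $S$ we have $v>0$ and $\nabla v\neq0$, and hence $v_n\geq\delta_n$ and $|\nabla v_n|\geq\delta_n$ for large~$n$. Since $|\nabla v_n(w)|=|F'(w+x_n)|/B(x_n)$, Fatou's lemma gives a contradiction.\qed

\section{Proof of Theorem~\ref{t1}}\label{s4}
Choose $K>K_2>K_1>1/\theta>\kappa(\rho)$, take $L,\delta$ from Theorem~\ref{t4}, and put
\begin{equation}\label{rect}
Q_j=\{w\in\C:jL<\re w<(j+1)L,\ 0<\im w<2\pi\}.
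\end{equation}
Let $p_j$ be a point on the left side of $Q_j$ with $|f(e^{p_j})|=M(e^{jL},f)$, and let $s=L+2\pi$. We apply Lemma~\ref{upper}(b), with small $\eta$, to $G(z)=f(e^{p_j+sz})/f(e^{p_j})$ and $\ell=B(jL+4s)$. By \eqref{reg2}, $\ell$ is comparable to $B(jL)$.

Combine this with Theorem~\ref{t4}, and discard a null set and a thin neighborhood of $\partial Q_j$. For large $j$ we obtain a set of density greater than $1/K_1$ in $Q_j$ whose points $w$ have the following property. A value of $F(w)$ lies in some $Q_i$ with $iL\geq\delta B(jL)-L$, and there is a branch $\varphi:\overline{Q_i}\to Q_j$ of $F^{-1}$ with $w\in\varphi(Q_i)$ and
\[
\varphi'=\frac{1+o(1)}{F'(w)}=O\Bigl(\frac1{B(jL)}\Bigr),
\]
uniformly as $j\to\infty$.

Each set $\varphi(Q_i)$ is a component of the preimage of the slit annulus $\exp Q_i$ under $f\circ\exp$. So two such sets are equal or disjoint. Select finitely many of them, of total density at least $1/K_1$ in $Q_j$, and give them probabilities proportional to their areas. For large $j$ the probability of $\varphi(Q_i)$ is at most $K_2\min|\varphi'|^2$.

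Start with a large $j_0$ and iterate. The sets of generation $n$ have the form $P=\varphi_1\circ\dots\circ\varphi_n(Q_{j_n})$. They are pairwise disjoint, and each is compactly contained in its predecessor. Let $X$ be the limit set. Multiplying probabilities defines a probability measure $\mu$ on $X$ with
\begin{equation}\label{muP}
\mu(P)\leq\frac{K_2^n}{2\pi L}\area P.
\end{equation}

Put $x_n=j_nL$. By \eqref{reg2} there is a constant $c>0$ such that
\[
x_{n+1}\geq\delta B(x_n)-L\geq B(x_n-c)\geq B(x_n-2c)+2c.
\]
Hence $x_n-2c\geq B^n(x_0-2c)$, and $\exp X\subset A(f)$ by Lemma~\ref{basic}(a). Also $\frac\lambda4B(x)\geq\exp(\frac\lambda4x)$ for large $x$, so that
\[
\diam P\leq C/B(x_{n-1})\leq C/\exp^n(1).
\]
Since $f^n(\exp\overline P)$ contains a large circle around $0$, the set $\exp\overline P$ meets $J(f)$ by Lemma~\ref{basic}(b). As $J(f)$ is closed, $\exp X\subset J(f)$.

For small $t$ and $n=\log^*(1/t)$, the sets of generation $n$ have diameter at most~$Ct$. By \eqref{muP},
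\[
\mu(D(w,t))\leq CK_2^nt^2=o(h_K(t)).
\]
The theorem follows from Lemma~\ref{basic}(c).\qed

\section{Proof of Theorem~\ref{t2}}
We take $f=\varepsilon f_0$, where $\varepsilon>0$ is small and $\log M(r,f_0)$ is comparable to $r^\sigma$ for some $\sigma\in(0,\rho)$. Then \eqref{reg} holds with $\lambda=\sigma/2$ and large~$\gamma$.

\subsection{Reduction to an area estimate}
Let $W_\varepsilon=\{w:|f(e^w)|\geq1\}$. This set moves to the right as $\varepsilon\to0$. With $L$ to be chosen and $Q_j$ as in \eqref{rect}, define for bounded measurable $V\geq0$ on $Z$
\[
\|V\|=\sup_{j\in\Z}\frac1{2\pi L}\int_{Q_j}V\,dA,\qquad
\mathcal TV=\one_{W_\varepsilon}\cdot(V\circ F).
\]
It suffices to show that
\begin{equation}\label{decay}
\|\mathcal T^n1\|=o(K^{-n})\quad\text{as }n\to\infty.
\end{equation}
Indeed, for small $\varepsilon$ we have $f(D(0,2))\subset\D$. So $I(f)\cup J(f)$ lies in
\[
X=\{z:|f^j(z)|\geq2\text{ for all }j\geq0\}.
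\]
Fix $R>0$. Since $2\rho B(x)\leq\exp(2\rho x)$ for large $x$, Cauchy's estimate gives an integer $c$ such that $|(f^j)'|\leq\exp^{n+c}(1)$ on $D(0,R+1)$ for $j\leq n$. Put $t_n=1/\exp^{n+c}(1)$. On the $t_n$-neighborhood of $X\cap D(0,R)$ we have $|f^j|\geq1$ for $0\leq j\leq n$. By \eqref{decay}, this neighborhood has area $o(K^{-n})$. Hence $X\cap D(0,R)$ is covered by $o(K^{-n}t_n^{-2})$ squares of diameter $t_n$. Since $h_K(t_n)=K^{n+c}t_n^2$, we obtain $\HH^{h_K}(X)=0$.

\subsection{The case $\rho>1$}\label{ml}
Choose $\sigma\in(1,\rho)$ with $\theta:=1/(2\sigma)<1/K$, and let $L=1$. Like Peter \cite{Pe2}, we use the Mittag-Leffler function $f_0(z)=\sum_{n\geq0}z^n/\Gamma(1+n/\sigma)$. It equals $\sigma\exp(z^\sigma)+O(1)$ for $|\arg z|\leq\pi/(2\sigma)$ and is bounded elsewhere \cite[Chapter~2]{GO}. For small $\varepsilon$, the set $W_\varepsilon$ thus lies in $W=\{w\in Z:|\im w|\leq\pi/(2\sigma)\}$, which has density~$\theta$.

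In the variable $\tau=e^{\sigma w}$ we have $F=\tau+\log(\varepsilon\sigma)+O(e^{-\re\tau})$ in a right half-plane. On $W_\varepsilon$ we have $\re\tau\to\infty$ as $\varepsilon\to0$. Therefore the following holds uniformly for $w\in W_\varepsilon$.
\begin{itemize}
\item[$(*)$] If $F(w)\in Q_i$, then the branch $\varphi$ of $F^{-1}$ sending $F(w)$ to $w$ is defined on $Q_i$, and $\varphi'=(1+o(1))/F'(w)=o(1)$ as $\varepsilon\to0$.
\end{itemize}
For $w\in W_\varepsilon\cap Q_j$, the sets $\varphi(Q_i)$ are equal or disjoint. They cover almost all of $W_\varepsilon\cap Q_j$ and lie in an $o(1)$-neighborhood of $W\cap\overline{Q_j}$. The mean of $V\circ F$ over each of them is at most $(1+o(1))\|V\|$. Thus $\|\mathcal TV\|\leq(\theta+o(1))\|V\|$, which gives \eqref{decay} for small~$\varepsilon$.

\subsection{The case $\rho\leq1$}
Choose $\sigma\in(0,\rho)$ with $1-\sigma/2<1/K$. Let $d$ be a large even integer, $a=d^{1/\sigma}$ and $L=\log a$. Put
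\[
f_0(z)=\prod_{j\geq1}\Bigl(1+\frac z{a^j}\Bigr)^{d^j},\qquad
v(w)=\sum_{j\in\Z}d^j\log\Bigl|1+\frac{e^w}{a^j}\Bigr|.
\]
Similar products, with $d=2$, are used in \cite{BC}. We have $v(w+L)=d\,v(w)$, and $\log M(r,f_0)$ is comparable to $r^\sigma$. Also $\log|f_0(e^w)|\leq v(w)$ for $|e^w|\geq2$. So for small $\varepsilon$ the set $W_\varepsilon$ lies in the closed $L$-periodic set $W=\{v\geq0\}$.

For $z=e^w$ with $|z|\leq1$ we have
\[
v(w)\leq\re z+\frac{|z|^2}2+\frac{2d}a|z|+C\frac{\log a}d .
\]
Given a small $\delta>0$, it follows for large $d$ that $v(w)<0$ whenever $\re z\leq-\delta|z|$ and $d^{\delta-1}\leq|z|\leq\delta$. The logarithmic area of this region, divided by $2\pi L$, tends to $\sigma/2$ as $d\to\infty$ and then $\delta\to0$. We fix $d$ such that $\theta:=\dens(W,Z(0,L))<1/K$. From now on constants may depend on~$d$, and $o(1)$ refers to $\varepsilon\to0$.

The derivative $F'$ does not depend on $\varepsilon$, and
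\begin{equation}\label{limF}
d^{-k}F'(w+kL)\to\sum_{j\in\Z}\frac{d^je^w}{e^w+a^j}\quad\text{as }k\to\infty,
\end{equation}
locally uniformly off the poles. The poles are not in~$W$. The function $\sum_jd^j/(z+a^j)$ is nonreal off the real axis, positive for $z>0$, and has negative derivative between its poles. Hence its zeros are simple, one in each interval $(-a^{k+1},-a^k)$. The same holds for $f_0'/f_0$, with $k\geq1$. Let $c_k\in Z$ be the corresponding critical points of~$F$. As $d$ is even, $F(c_k)$ may be taken real. Also $F$ is real on~$\R$.

By \eqref{limF} there is $r_0\in(0,1)$ with $|F'(w)/F'(y)-1|\leq\frac12$ for large real $y$ and $w\in D(y,r_0)$. We introduce a second norm
\[
\|V\|_*=\sup_{y\in\R}\int_{D(y,r_0)}\frac{V(\zeta)}{|\zeta-y|}\,dA(\zeta).
\]
Summing over the translates of the rectangles $Q_j$, we see that
\begin{equation}\label{two}
\int_{D(y,R)}\frac{V(\zeta)}{|\zeta-y|}\,dA(\zeta)\leq\|V\|_*+CR\|V\|\quad\text{for }y\in\R,\ R\geq1.
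\end{equation}
If $D(y,r_0)$ meets $W_\varepsilon$, then $1/F'(y)=o(1)$. The substitution $\zeta=F(w)$ bounds the integral of $V(F(w))/|w-y|$ over $D(y,r_0)$ by $C/F'(y)$ times the integral in \eqref{two}, taken with center $F(y)$ and $R=2F'(y)$. Hence
\begin{equation}\label{n1}
\|\mathcal TV\|_*\leq C\|V\|+o(1)\|V\|_* .
\end{equation}

Now let $\eta>0$ be small. By \eqref{limF}, statement $(*)$ holds for $w\in W_\varepsilon$ outside the disks $D(c_k,\eta)$. As in Section~\ref{ml}, these points contribute at most $(\theta+o(1))\|V\|$ to $\|\mathcal TV\|$. In $D(c_k,\eta)$, for large $k$, the map $F$ is at most two-to-one and satisfies
\[
|F-F(c_k)|\leq C\eta^2d^k,\qquad|F'|^2\geq d^k|F-F(c_k)|/C,
\]
with $C$ independent of $\eta$ and~$k$. By \eqref{two}, the integral of $V\circ F$ over this disk is at most $Cd^{-k}\|V\|_*+C\eta^2\|V\|$. Only disks with $d^{-k}=o(1)$ meet $W_\varepsilon$, and each $Q_j$ meets boundedly many of them. Thus
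\begin{equation}\label{n2}
\|\mathcal TV\|\leq(\theta+C\eta^2+o(1))\|V\|+o(1)\|V\|_* .
\end{equation}
The spectral radius of the matrix of coefficients in \eqref{n2} and \eqref{n1} tends to $\theta+C\eta^2$ as $\varepsilon\to0$. It is less than $1/K$ if first $\eta$ and then $\varepsilon$ are chosen small. This gives \eqref{decay}.\qed

\section{Auxiliary results for the proof of Theorem~\ref{t3}}\label{s6}
From now on \eqref{reg} is not assumed, and $C$ denotes absolute constants. Put $\psi=\chi^{-1}$ and $\sigma=\rho_\chi(f)+5$. Then $B(x)\leq E(\sigma x)$ for large~$x$. For $x,y\geq1$, \eqref{chi} gives
\[
\chi(yx)\leq y\chi(x),\qquad E(yx)\geq E(x)^y,\qquad E(x)\geq e^x.
\]

\subsection{Inverse branches near a point of maximum modulus}
\begin{lemma}\label{branches}
There is an absolute constant $\Lambda\geq8$ with the following property. Let $\ell\geq\Lambda$ and let $G$ be holomorphic in $\D$, with $|G(0)|=1$ and
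\[
\log|G(z)|\leq\max\{2\ell\re z,\tfrac12\ell\re z\}.
\]
Then there are at least $\ell^2/\Lambda$ univalent maps $\varphi_j:D(\zeta_j,10)\to D(0,\frac12)$ with disjoint images such that $|\re\zeta_j|\leq\ell/4$, $G\circ\varphi_j=\exp$ and
\[
\frac1{\Lambda\ell}\leq\frac{|\varphi_j(\zeta)-\varphi_j(\zeta')|}{|\zeta-\zeta'|}\leq\frac\Lambda\ell\quad\text{for }\zeta\neq\zeta'.
\]
For each $y\in\R$, at most $3\ell$ indices $j$ satisfy $|\re\zeta_j-y|\leq2$.
\end{lemma}
\begin{proof}
Let $0<\tau\leq\frac14$. Lemma~\ref{upper} applies to $G_1(z)=G(\tau z)$ and $\ell_1=\tau\ell$. The function $u=\log|G_1|$ has nonnegative mean over $\D$, while $u\leq-\ell_1/4$ where $\re z\leq-\frac12$. Poincar\'e's inequality gives $\int_\D|\nabla u|\,dA\geq\ell_1/C$. Since $\|\nabla u\|_{L^{3/2}(\D)}\leq C\ell_1$, H\"older's inequality yields an absolute constant $c>0$ such that $|G_1'/G_1|\geq c\ell_1$ on a subset of $\D$ of area at least~$c$.

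Remove from it the exceptional set of Lemma~\ref{upper}(b), with $\eta=c/2$. For large $\ell_1$, each remaining point $z$ gives a branch $\varphi$ on a disk $D(\zeta,10)$ with $|\re\zeta|\leq C_\eta\ell_1$. Its difference quotients have modulus between $1/(2C_\eta\ell_1)$ and $2/(c\ell_1)$. In particular, its image lies in $D(z,20/(c\ell_1))$. A maximal $40/(c\ell_1)$-separated set of such points has at least $\ell_1^2/C$ elements. Now fix $\tau=1/(4C_\eta)$ and take the corresponding maps $\tau\varphi$.

For the last claim let $a=-e^yG(0)$. If $|\re\zeta_j-y|\leq2$, then the image of $\varphi_j$ contains an $a$-point of~$G$. Since $|G-a|\leq e^{2\ell}|G(0)-a|$ in $\D$, Jensen's formula allows at most $2\ell/\log2\leq3\ell$ such points in $D(0,\frac12)$.
\end{proof}

\subsection{Grouping the iterates}
Each step of the construction costs a constant factor. To keep the number of steps comparable to $N(1/t)$, we combine consecutive iterates wherever $f$ grows slowly.

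\begin{lemma}\label{group}
There is a sequence $(Y_k)$, with $Y_0$ arbitrarily large, such that $Y_{k+1}\geq B(Y_k)$ and $Y_{k+2}\geq E(Y_k)$, and such that the intervals $P_k=[Y_k,B(Y_k))$ have the following property. If $x\in P_k$ and $B^m(x)\in P_{k+1}$, then $x^{4/3}\leq B^m(x)\leq E(\sigma x)$.
\end{lemma}
\begin{proof}
Call a large number $U$ \emph{suitable} if $B(U)\geq U^{3/2}$ or $B(U^3)\leq E(U)$. If $U$ is not suitable, then by continuity some $U^*\in(U,U^3)$ satisfies $B(U^*)=(U^*)^{3/2}$, and $U^*$ is suitable. Start with a large suitable $Y_0$. Given $Y_k$, put
\[
U=\max\{B(Y_k),B^{-1}(E(Y_k))\}.
\]
Let $Y_{k+1}=U$ if $U$ is suitable, and $Y_{k+1}=U^*$ otherwise. Then $Y_{k+1}\geq B(Y_k)$ and $Y_{k+2}\geq B(Y_{k+1})\geq E(Y_k)$.

We claim that $Y_{k+1}=B(Y_k)$ or $B(Y_{k+1})\leq E(Y_k)^5$. This is clear if $U$ is suitable. Otherwise $B(Y_{k+1})\leq U^5$, and it suffices to show that $U\leq E(Y_k)$. Only the case $U=B(Y_k)$ needs an argument. There $U/Y_k\leq B(U)/U<U^{1/2}$, so $U<Y_k^2\leq E(Y_k)$. The claim gives $m=1$ or $B^m(x)\leq E(5x)$, and hence the upper bound.

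If $B(Y_k)\geq Y_k^{3/2}$, then $B^m(x)/x\geq B(Y_k)/Y_k\geq B(Y_k)^{1/3}\geq x^{1/3}$. Otherwise $B(Y_{k+1})\geq E(Y_k)\geq B(Y_k^3)$, so that $B^m(x)\geq Y_{k+1}\geq Y_k^3\geq x^2$.
\end{proof}

An inequality of P\'olya, in the form due to Clunie \cite{Cl}, says that
\[
M(r,g\circ g_1)\geq M\bigl(\tfrac18M(r/2,g_1),g\bigr)
\]
for entire $g,g_1$ with $g_1(0)=0$. Take $g_1=f-f(0)$ and recall that $M(2r,f)/M(r,f)\to\infty$. This gives $M(4r,g\circ f)\geq M(4M(r,f),g)$ for large $r$, uniformly in~$g$. By induction,
\begin{equation}\label{polya}
B^m(x-2)\leq B_{f^m}(x)\leq B^m(x)\quad\text{for large $x$ and all }m\geq1.
\end{equation}

For $x\in P_k$ there is exactly one $m\geq1$ with $B^m(x)\in P_{k+1}$. Since $Y_k\leq x<B(Y_k)$, the interval $P_k$ splits into at most two intervals $[\alpha,\beta)$ on which $m$ is constant. We call the intervals $[\alpha+2,\beta)$ \emph{blocks}. On a block we put
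\[
g=f^m,\qquad T=B_g,\qquad b=\frac T{T'},\qquad a(x)=\frac{2x}{b(x)}.
\]
By \eqref{polya}, $B_g(x/4)\leq B^m(x/4)\leq\frac12B^m(x/2)\leq\frac12B_g(x)$. So convexity gives $T'(x)\geq T(x)/(2x)$. Together with Lemma~\ref{group} and \eqref{polya}, this shows that on a block in $P_k$
\begin{equation}\label{T}
T(x)\in P_{k+1},\qquad x^{5/4}\leq T(x)\leq E(\sigma x),\qquad a(x)\geq1,\qquad T'\geq\tfrac12T^{1/5}.
\end{equation}

\subsection{Regular points}
Put
\[
\varepsilon=\frac1{3000\Lambda},\qquad r(x)=\varepsilon\min\{1,b(x)\},\qquad\ell(x)=r(x)T'(x).
\]
We call $x$ \emph{regular} if $[x-1,x+1]$ lies in a block and $T'(x+r(x))\leq2T'(x-r(x))$.

\begin{lemma}\label{regular}
Let $I\subset P_k$ be an interval of length $|I|\geq\max\{8/\varepsilon,2\log\sup I\}$. The points of $I$ which are not regular have measure at most $500\varepsilon|I|$.
\end{lemma}
\begin{proof}
The points $x\in P_k$ for which $[x-1,x+1]$ lies in no block have measure at most~$8$. For $s<t$ in a block, convexity gives $b(t)\leq b(s)T'(s)/T'(t)+t-s$. So $\Gamma(x)=x-\log(1+b(x))$ satisfies
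\[
\Gamma(t)-\Gamma(s)\geq\log\frac{1+b(s)}{1+b(s)T'(s)/T'(t)}\geq0.
\]
Suppose that $[x-1,x+1]$ lies in the block but $x$ is not regular. Take $s=x-r(x)$ and $t=x+r(x)$. Then $b(s)\geq b(x)-r(x)\geq b(x)/2$, and so
\[
\Gamma(t)-\Gamma(s)\geq\frac{b(s)}{2(1+b(s))}\geq\frac{r(x)}{8\varepsilon}.
\]
Since $b(x)\leq2x$, the function $\Gamma$ increases by at most $3|I|$ on the part of the block within distance $1$ of~$I$. By the $5r$-covering lemma, the points $x\in I$ in question have measure at most $80\varepsilon\cdot3|I|$. There are at most two blocks in~$P_k$.
\end{proof}

\subsection{An averaging inequality}
The growth hypothesis bounds $a(x)$ only on average. To make use of this we put, on the blocks,
\[
W(t)=1+\frac{a(t)}{\psi(2\sigma t)}+\frac{a(t)}{\psi(6t)}\one_{\{T(t)\leq E(3t)\}}.
\]
For a Borel function $V\geq0$ on $[1,\infty)$, let $\mathcal SV=W\cdot(V\circ T)$ on the blocks and $\mathcal SV=0$ elsewhere. Put $[V]=\sup_{X\geq1}X^{-1}\int_X^{2X}V(t)\,dt$.

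\begin{lemma}\label{avg}
We have $[\mathcal SV]\leq120[V]$.
\end{lemma}
\begin{proof}
The interval $[X,2X]$ meets at most two of the $P_k$, and so at most four blocks. Let $I$ be its intersection with one of them. Let $t_0=\min I$, and define $t_i\in I$ by $T(t_i)=2^iT(t_0)$ as long as this is possible. These points divide $I$ into intervals. The integral of $V\circ T$ over the one starting at $t_i$ is at most $b(t_i)[V]$. We have $b(t_0)\leq4X$, and $b(t_i)\leq2(t_i-t_{i-1})$ for $i\geq1$ by convexity. Hence $\int_IV\circ T\,dt\leq6X[V]$.

For $Y\geq e$, the substitution $y=T(t)$ gives
\[
\int_{I\cap\{T\leq Y\}}a\cdot(V\circ T)\,dt\leq4X\int_1^Y\frac{V(y)}y\,dy\leq12X[V]\log Y.
\]
Taking $Y=E(2\sigma X)$ and $Y=E(6X)$, we see that the other two terms of $W$ contribute at most $12X[V]$ each.
\end{proof}

\section{Proof of Theorem~\ref{t3}}
\subsection{The nested sets}
A \emph{marked disk} is a disk $D(p,r(x))$ such that $x=\re p$ is regular and $|g(e^p)|=M(e^x,g)$, where $g$ belongs to the block containing~$x$. Fix such a disk, with $x\in P_k$, and write $r=r(x)$ and $\ell=\ell(x)$. On $[x-r,x+r]$ the derivative $T'$ lies between $T'(x)/2$ and $2T'(x)$. Hence
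\begin{equation}\label{window}
I:=[T(x)-\ell/2,T(x)+\ell/2]\subset T([x-r,x+r])\subset P_{k+1}.
\end{equation}
By \eqref{T} we have $\frac12\varepsilon T(x)^{1/5}\leq\ell\leq\varepsilon T(x)$. If $Y_0$ is large, then Lemma~\ref{regular} applies to $I$, and Lemma~\ref{branches} applies to $G(z)=e^{-T(x)}g(e^{p+rz})$. Put
\[
\xi_j=\zeta_j+T(x),\qquad\phi_j(\xi)=p+r\varphi_j(\xi-T(x)).
\]
The maps $\phi_j:D(\xi_j,10)\to D(p,r/2)$ have disjoint images $U_j$ and satisfy $g\circ\exp\circ\phi_j=\exp$. Their difference quotients have modulus between $1/(\Lambda T'(x))$ and $\Lambda/T'(x)$.

The intervals $I_j=[\re\xi_j-1,\re\xi_j+1]\subset I$ cover no point more than $3\ell$ times. So the regular points of $I_j$ have measure at least $1$, except for at most $1500\varepsilon\ell^2=\ell^2/(2\Lambda)$ indices $j$, which we discard. For each remaining $j$, the $5r$-covering lemma gives finitely many regular points $y\in I_j$ such that the intervals $[y-r(y),y+r(y)]$ are disjoint and $\frac1{20}\leq\sum r(y)\leq2$.

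For each such $y$ choose a marked disk $D'$ whose center has real part $y$ and lies in $D(\xi_j,4)$. This is possible by periodicity. We call $(D',\phi_j)$ a \emph{child} of $D(p,r)$. We give the children probabilities proportional to $r(y)$. Each of these is at most
\begin{equation}\label{prob}
40\Lambda\,r(y)/\ell^2 .
\end{equation}

Start with a marked disk $D_0$ whose center has real part $x_0\in P_0$; it exists by Lemma~\ref{regular}. Consider a sequence of successive children $D_1,D_2,\dots$, whose centers have real parts $x_n\in P_n$. We write $r_n,\ell_n,a_n$ for the values of $r,\ell,a$ at~$x_n$. Note that $T(x_n)/2\leq x_{n+1}\leq2T(x_n)$.

Composing the branches gives maps $\Phi_n:D_n\to D_0$. The sets $X_n=\Phi_n(D_n)$ of one generation are disjoint, each is compactly contained in its predecessor, and their diameters tend to~$0$. Let $X$ be the limit set and $\mu$ the measure obtained by multiplying probabilities. Each $w\in X$ determines its sequence of children, and $w_n=\Phi_n^{-1}(w)$ lies in the concentric disk $\frac12D_n$.

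If $g=f^m$ on the block containing $x_n$, then \eqref{window} and \eqref{polya} give
\[
x_{n+1}\geq B^m(x_n-3)\geq B^m(x_n-4)+4 .
\]
Since $g(e^{w_n})=e^{w_{n+1}}$, Lemma~\ref{basic}(a) with $y=x_0-4$ shows that $\exp X\subset A(f)$. Each set $g(\exp U_j)$ contains a large circle around~$0$. So if $f$ has no multiply connected Fatou component, then each $\exp X_n$ meets $J(f)$, and hence $\exp X\subset J(f)$. By Lemma~\ref{basic}(c), it remains to prove that $\mu(D(w,t))=o(h(t))$ for $\mu$-almost all~$w$.

\subsection{The measure of a disk}
Below, $\lesssim$ hides factors which may depend on $f$, $\chi$ and $D_0$, but not on $n$ or~$t$. For $w\in X$ put
\[
s_n=\prod_{k<n}\frac1{\Lambda T'(x_k)},\qquad
d_n=s_nr_n=r_0\prod_{k<n}\frac{r_{k+1}}{\Lambda\ell_k},\qquad
L_n=\prod_{k<n}\ell_k.
\]
By \eqref{prob}, $\mu(X_n)\lesssim C^nd_n/L_n$. Let $d_{n+1}/2<t\leq d_n/2$ and put
\[
v=t/s_{n+1}=\Lambda\ell_nt/d_n,
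\]
so that $v>r_{n+1}/2$. The difference quotients of $\Phi_n$ have modulus at least $s_n$. Hence $D(w,t)\subset\Phi_n(D^*)$, where $D^*=D(w_n,v/(\Lambda T'(x_n)))\subset D_n$. We estimate the total probability of those children $(D',\phi_j)$ of $D_n$ for which $\phi_j(\frac12D')$ meets~$D^*$.

Suppose that $v\geq1$. The sets $U_j$ are disjoint, with diameter at most $C/T'(x_n)$ and area at least $1/(CT'(x_n)^2)$. So at most $Cv^2$ of them meet $D^*$. Each carries probability at most $C/\ell_n^2$.

Suppose that $v<1$. Then $D^*\subset\phi_j(D(w_{n+1},v))$, where $j$ is the index belonging to $D_{n+1}$. Only children with this index matter, and only if $\frac12D'$ meets $D(w_{n+1},v)$. Such a disk $D'$ either is $D_{n+1}$ or does not contain $w_{n+1}$. In both cases its radius is at most~$2v$. The real projections of these disks are disjoint, so their radii sum to at most $4v$. Their total probability is at most $Cv/\ell_n^2$.

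In both cases we obtain
\[
\mu(D(w,t))\leq C\mu(X_n)\frac{v+v^2}{\ell_n^2}\lesssim C^n\Bigl(\frac t{L_{n+1}}+\frac{t^2}{d_nL_n}\Bigr).
\]
Now $\chi(1/t)\leq2\chi(1/d_{n+1})$ and $\chi(1/t)\leq(d_n/t)\chi(1/d_n)$. With $\Delta_n=\chi(1/d_n)/L_n$ this gives
\begin{equation}\label{ball}
\mu(D(w,t))\lesssim C^n(\Delta_n+\Delta_{n+1})\frac t{\chi(1/t)}.
\end{equation}

From the definitions of $a$, $r$ and $\ell$ we have
\[
T'(x_k)\leq a_k\frac{x_{k+1}}{x_k},\qquad
\frac{x_n}{r_n}\leq C\max\{x_n,a_n\},\qquad
\ell_k\geq\frac1C\,\frac{x_{k+1}}{x_k}\min\{x_k,a_k\}.
\]
The quotients telescope, so that
\[
\frac1{d_n}\lesssim C^n\max\{x_n,a_n\}\prod_{k<n}a_k,\qquad
x_n\prod_{k<n}\min\{x_k,a_k\}\lesssim C^nL_n .
\]
Put $q_k=\max\{1,\chi(a_k)/x_k\}$. Then $\chi(a_k)\leq q_k\min\{x_k,a_k\}$ and $\chi(\max\{x_n,a_n\})\leq q_nx_n$. By \eqref{chi},
\begin{equation}\label{delta}
\Delta_n\lesssim C^n\prod_{k\leq n}q_k .
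\end{equation}

\subsection{Completion of the proof}
For regular $x$ let $W_*(x)$ be the infimum of $W$ on $[x-r(x),x+r(x)]$. For $s$ in this interval we have $T(s)\leq\frac32T(x)$ and $T'(s)\geq\frac12T'(x)$. Hence $a(x)\leq6a(s)\leq6W(s)\psi(2\sigma s)$, which gives $\chi(a(x))\leq24\sigma xW_*(x)$.

If $T(x)\leq2E(x)$, then $T(s)\leq E(3s)$, and the last term of $W$ gives the better bound $\chi(a(x))\leq72xW_*(x)$. If instead $T(x_k)>2E(x_k)$, then $x_{k+1}>E(x_k)$ and so $N(x_{k+1})>N(x_k)$. This happens for at most $N(x_n)$ indices $k<n$. Thus
\begin{equation}\label{cost}
\prod_{k\leq n+1}q_k\lesssim C^n\sigma^{N(x_n)}\prod_{k\leq n+1}W_*(x_k).
\end{equation}

Let $V_n=\mathcal S^n1$. We claim that, for every choice of the initial marked disk in any block,
\begin{equation}\label{expect}
\int\prod_{k<n}W_*(x_k)\,d\mu\leq\frac{(240\Lambda)^n}{2r_0}\int_{x_0-r_0}^{x_0+r_0}V_n(s)\,ds.
\end{equation}
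This is clear for $n=0$. Assume it for $n$ and apply it to the children of $D_0$. Their intervals $[y-r(y),y+r(y)]$ lie in the interval $I$ of \eqref{window}. By Lemma~\ref{branches} they cover no point more than $3\ell_0$ times. Using \eqref{prob} and then \eqref{window}, we bound the left side of \eqref{expect} for $n+1$ by $(240\Lambda)^n$ times
\[
W_*(x_0)\frac{60\Lambda}{\ell_0}\int_IV_n(y)\,dy
\leq\frac{120\Lambda}{r_0}\int_{x_0-r_0}^{x_0+r_0}W(s)V_n(T(s))\,ds.
\]
The last integrand is $V_{n+1}$, which proves \eqref{expect}.

By Lemma~\ref{avg}, the right side of \eqref{expect} is $\lesssim C^n$. Markov's inequality and the Borel--Cantelli lemma show that, after doubling $C$, we have $\prod_{k<n}W_*(x_k)\leq C^n$ for $\mu$-almost every $w$ and all large~$n$. For such $w$, the estimates \eqref{ball}, \eqref{delta} and \eqref{cost} yield
\[
\mu(D(w,t))\lesssim C^n\sigma^{N(x_n)}\frac t{\chi(1/t)}\quad\text{for small }t.
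\]

Since $x_n\geq Y_n$ and $Y_{k+2}\geq E(Y_k)$, we have $n\leq2N(x_n)$. By \eqref{T},
\[
1/t\geq1/d_n\geq T'(x_{n-1})\geq x_n^{1/6}.
\]
So $x_n\leq E(1/t)$ and $N(x_n)\leq N(1/t)+1$ for small~$t$. Altogether,
\[
\mu(D(w,t))\lesssim(C^2\sigma)^{N(1/t)}\frac t{\chi(1/t)} .
\]
This is $o(h(t))$ if $K\geq2C^2\sigma$. Since $\sigma\leq5(1+\rho_\chi(f))$, the theorem holds with $C_0=10C^2$.\qed

\begin{thebibliography}{99}
\bibitem{AB} L.~Ahlfors and A.~Beurling, Conformal invariants and function-theoretic null-sets. Acta Math. 83 (1950), 101--129.
\bibitem{Bar} K.~Bara\'nski, Hausdorff dimension of hairs and ends for entire maps of finite order. Math. Proc. Cambridge Philos. Soc. 145 (2008), 719--737.
\bibitem{BC} W.~Bergweiler and W.~Cui, Entire functions of small order with escaping sets of measure zero. Preprint, arXiv:2612.04909.
\bibitem{BH} W.~Bergweiler and A.~Hinkkanen, On semiconjugation of entire functions. Math. Proc. Cambridge Philos. Soc. 126 (1999), 565--574.
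\bibitem{BK} W.~Bergweiler and B.~Karpi\'nska, On the Hausdorff dimension of the Julia set of a regularly growing entire function. Math. Proc. Cambridge Philos. Soc. 148 (2010), 531--551.
\bibitem{BKS} W.~Bergweiler, B.~Karpi\'nska and G.~M.~Stallard, The growth rate of an entire function and the Hausdorff dimension of its Julia set. J. London Math. Soc. (2) 80 (2009), 680--698.
\bibitem{Bis} C.~J.~Bishop, A transcendental Julia set of dimension 1. Invent. Math. 212 (2018), 407--460.
\bibitem{Cl} J.~Clunie, The composition of entire and meromorphic functions. In: Mathematical essays dedicated to A.~J.~Macintyre, Ohio Univ. Press, 1970, pp.~75--92.
\bibitem{Cui} W.~Cui, Hausdorff dimension of escaping sets of entire functions bounded on a curve tending to infinity. Preprint, arXiv:2612.39482.
\bibitem{GO} A.~A.~Goldberg and I.~V.~Ostrovskii, Value distribution of meromorphic functions. Transl. Math. Monographs 236, Amer. Math. Soc., 2008.
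\bibitem{Ho} L.~H\"ormander, Notions of convexity. Birkh\"auser, Boston, 1994.
\bibitem{McM} C.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions. Trans. Amer. Math. Soc. 300 (1987), 329--342.
\bibitem{MR} J.~Miles and J.~Rossi, Linear combinations of logarithmic derivatives of entire functions with applications to differential equations. Pacific J. Math. 174 (1996), 195--214.
\bibitem{Pe1} J.~Peter, Hausdorff measure of Julia sets in the exponential family. J. London Math. Soc. (2) 82 (2010), 229--255.
\bibitem{Pe2} J.~Peter, Hausdorff measure of escaping and Julia sets for bounded-type functions of finite order. Ergodic Theory Dynam. Systems 33 (2013), 284--302.
\bibitem{RS} P.~J.~Rippon and G.~M.~Stallard, Fast escaping points of entire functions. Proc. London Math. Soc. (3) 105 (2012), 787--820.
\bibitem{Sch} H.~Schubert, \"Uber die Hausdorff-Dimension der Juliamenge von Funktionen endlicher Ordnung. Dissertation, University of Kiel, 2007.
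\bibitem{Six} D.~J.~Sixsmith, Functions of genus zero for which the fast escaping set has Hausdorff dimension two. Proc. Amer. Math. Soc. 143 (2015), 2597--2612.
\bibitem{Sta} G.~M.~Stallard, The Hausdorff dimension of Julia sets of entire functions IV. J. London Math. Soc. (2) 61 (2000), 471--488.
\bibitem{Zh} J.-H.~Zheng, On multiply-connected Fatou components in iteration of meromorphic functions. J. Math. Anal. Appl. 313 (2006), 24--37.
\end{thebibliography}
\end{document}
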